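\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\Dt}{\partial_t}
\newcommand{\eb}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title[Inertial manifolds for the modified Leray-$\alpha$ model]{Inertial manifolds for the 3D modified Leray-$\alpha$ model: a short proof without number theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Kostianko's theorem that the modified Leray-$\alpha$ model on the three-dimensional torus has Lipschitz inertial manifolds containing its global attractor. The arithmetic lemma of Mallet-Paret and Sell is not needed, because incompressibility makes the resonant part of the non-linearity nilpotent. The special cut-off, together with the higher regularity which it requires, is replaced by a Lipschitz extension from an absorbing ball in $H^1$.
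\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Among the regularizations of the 3D Navier--Stokes equations used in turbulence modelling is the modified Leray-$\alpha$ model
\begin{equation}\label{model}
\begin{cases}
\Dt u-\nu\Delta u+(u\cdot\nabla)\bar u+\nabla p=f,\\
\nabla\cdot u=\nabla\cdot\bar u=0,\\
u=\bar u-\alpha^2\Delta\bar u,\\
u(0)=u_0.
\end{cases}
\end{equation}
We consider it with periodic boundary conditions, for arbitrary $\nu,\alpha>0$ and an arbitrary time-independent force $f\in L^2$ of zero mean. The model is due to Ilyin, Lunasin and Titi \cite{ILT}, who showed that it is well posed and has a global attractor.

An inertial manifold (IM), a notion going back to \cite{FST}, is a finite-dimensional invariant Lipschitz manifold whose trajectories track all other trajectories at an exponential rate. As usual, it is sought after the equation has been \emph{prepared}, that is, changed outside an absorbing ball. The classical construction needs large gaps in the spectrum of the Stokes operator. Such gaps exist on the square 2D torus, where an IM for \eqref{model} was found in \cite{HGT}, but not in three dimensions.

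The 3D case was settled by Kostianko \cite{K}, using the spatial averaging method of Mallet-Paret and Sell \cite{MS}. Her approach was extended in \cite{GG,LS} and put in a general form in \cite{KLSZ}. Besides an invariant manifold theorem, her proof has three ingredients. The first is the theorem of \cite{MS} that there are arbitrarily wide shells $\big||n|^2-N\big|\le k$ in which all lattice points are far apart. It rests on the existence of long common gaps between the values of binary quadratic forms; see also \cite{GI}. The second is a mode-by-mode cut-off, designed to be differentiable and compatible with spatial averaging. The third is an absorbing ball in $H^3$, which this cut-off requires and which is obtained after subtracting a stationary solution.

In this paper we prove the same theorem without these three ingredients. We use two observations.

\emph{Close lattice points need not be avoided.} By a trivial count, in almost every shell the close neighbours of any point $n$ lie on a single line through $n$. The main part of the linearized non-linearity is $(z\cdot\nabla)\bar u$, and it couples the modes $n-l$ and $n$ through the map $z\mapsto i(z\cdot l)\bar u_l$. This map sees only the component of $z$ along the line, while its values are orthogonal to the line, since $l\cdot\bar u_l=0$. So the coupling is nilpotent, and it becomes small when the two components are given different weights.

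\emph{The cut-off need not be designed.} The smallness just described is a single Lipschitz inequality between two Hilbert norms, and it holds on a ball of $H^1$. Kirszbraun's theorem extends the non-linearity to the whole space with the same inequality, and the usual Perron argument then applies. We never differentiate the non-linearity.

As a by-product, the admissible values of $N$ have density one, and the dimension of the IM can be bounded polynomially in $\|f\|_{L^2}$; see Remark \ref{rem-count}.

Several elements of the proof are borrowed. The attention to a shell of intermediate modes, and the splitting of the coefficient $\bar u$ into low frequencies and a small tail, come from \cite{MS}. Our count is analogous to the one used for planar annuli in \cite{MS,GI}, and sorting lattice points by their resonances is familiar from periodic Schr\"odinger operators \cite{FKT}. The idea of running the Perron method in a norm which reweights the intermediate modes is Kostianko's \cite{K}; a related description of spatial averaging by a single quadratic constraint is given in \cite{A}. The nilpotent map above is the one behind the lift-up effect in shear flows \cite{EP}.

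Section \ref{s2} contains the notation and the bilinear estimates, and Section \ref{s3} provides the absorbing ball. Section \ref{s4} combines Kirszbraun's theorem with the Perron method. Both are classical, and we include their proofs. The new part of the argument, and the main theorem, are in Section \ref{s5}.

\section{Preliminaries}\label{s2}

For $s\in\R$, let $H^s$ be the space of real divergence-free vector fields of zero mean on $\mathbb T^3=[-\pi,\pi]^3$,
$$
u=\sum_{n\in\Z^3\setminus\{0\}}u_ne^{in\cdot x},\qquad n\cdot u_n=0,\qquad \|u\|_{H^s}^2:=\sum_n|n|^{2s}|u_n|^2<\infty .
$$
The dot denotes the bilinear product in $\mathbb C^3$. The phase space is $H:=H^0$, with norm $\|\cdot\|$ and inner product $(\cdot,\cdot)$. The Leray projector $P$ removes the mean and acts on the $n$th Fourier coefficient as the orthoprojector
$$
P_na=a-|n|^{-2}(n\cdot a)\,n .
$$
Put $A:=-\Delta$, $\bar u:=(1+\alpha^2A)^{-1}u$ and $B(u,v):=P((u\cdot\nabla)v)$. Absorbing the gradient part of $f$ into the pressure, we write \eqref{model} as
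\begin{equation}\label{eq}
\Dt u+\nu Au=F(u),\qquad F(u):=f-B(u,\bar u),\qquad f\in H .
\end{equation}
We have $(B(u,v),v)=0$ for $u,v\in H^1$, and
\begin{equation}\label{Bn}
B(u,v)_n=i\sum_l(u_{n-l}\cdot l)\,P_nv_l .
\end{equation}
By the Sobolev embeddings, $\|\nabla\bar v\|_{L^3}\le C\|v\|_{H^{-1/2}}$ and $H^1\subset L^6$. Hence H\"older's inequality with exponents $2,3,6$ gives
\begin{equation}\label{B1}
\|B(u,\bar v)\|_{H^{s-1}}\le C\|u\|_{H^s}\|v\|_{H^{-1/2}},\qquad s=0,1 .
\end{equation}
We also need the bounds
\begin{equation}\label{B2}
\|B(u,v)\|\le\|u\|\sum_l|l||v_l|,\qquad
\sum_{|l|\ge k}|l||\bar u_l|\le Ck^{-1/2}\|u\|_{H^1}\quad(k\ge1).
\end{equation}
The first is Young's convolution inequality applied to \eqref{Bn}. The second follows from the Cauchy--Schwarz inequality, because $|\bar u_l|\le\alpha^{-2}|l|^{-2}|u_l|$ and $\sum_{|l|\ge k}|l|^{-4}\le C/k$.

For $N\in\mathbb N$, let $\mathcal P_N$ be the orthoprojector in $H$ onto the modes with $|n|^2\le N$, and let $\mathcal Q_N:=1-\mathcal P_N$. If $\mathcal F:H\to H$ is bounded and globally Lipschitz, the mild solutions of
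\begin{equation}\label{prep}
\Dt u+\nu Au=\mathcal F(u)
\end{equation}
define a semigroup $\widetilde S(t)$ in $H$. We call \eqref{prep} a \emph{prepared version} of \eqref{eq} if $\mathcal F=F$ on an absorbing ball of \eqref{eq}. Every solution of \eqref{eq} then solves \eqref{prep} from some time on.

\begin{definition}\label{def}
A set $\mathcal M\subset H$ is an \emph{inertial manifold over $\mathcal P_NH$} for \eqref{prep} if:

1. $\widetilde S(t)\mathcal M=\mathcal M$ for all $t\ge0$;

2. $\mathcal M=\{p+\Phi(p):p\in\mathcal P_NH\}$, where $\Phi:\mathcal P_NH\to\mathcal Q_NH$ is globally Lipschitz;

3. there are $C,\theta>0$ such that to each $u_0\in H$ there corresponds $v_0\in\mathcal M$ with
$$
\|\widetilde S(t)u_0-\widetilde S(t)v_0\|\le Ce^{-\theta t}\|u_0-v_0\|,\qquad t\ge0 .
$$
\end{definition}

As in \cite{K}, an IM for the model \eqref{model} means an IM for a prepared version of it. Remark \ref{rem-orig} translates this back to the unmodified equation.

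\section{Dissipative estimates}\label{s3}

The following is all that we need to know about the solutions of \eqref{eq}.

\begin{proposition}\label{absorb}
Equation \eqref{eq} generates a continuous semigroup $S(t)$ in $H$. For some $r>0$, the ball
$$
\mathcal B:=\{u\in H^1:\|u\|_{H^1}\le r\}
$$
absorbs all bounded subsets of $H$. In particular, $S(t)$ has a global attractor $\mathcal A\subset\mathcal B$.
\end{proposition}

\begin{proof}
By \eqref{B1}, the map $F:H^s\to H^{s-1}$ is Lipschitz on bounded sets for $s=0,1$. So the local theory of semilinear parabolic equations \cite[Chapter 3]{H} applies. For every $u_0\in H$ there is a unique maximal solution, which depends continuously on $u_0$. For $t>0$ it is continuous in $H^2$ and $C^1$ in $H$, and it is global unless its $H^1$-norm blows up.

The energy $E=E(u):=(u,\bar u)$ is equivalent to $\|u\|_{H^{-1}}^2$, and $\|\bar u\|^2\le E\le(Au,\bar u)$. Testing \eqref{eq} with $\bar u$, as in \cite{ILT}, we get
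\begin{equation}\label{E}
E'+\nu E\le\nu^{-1}\|f\|^2 .
\end{equation}
Next we test with $Au$. By \eqref{B1} and interpolation,
$$
|(B(u,\bar u),Au)|\le C\|u\|_{H^1}\|u\|_{H^{-1/2}}\|u\|_{H^2}\le C\|u\|_{H^{-1}}^{7/6}\|u\|_{H^2}^{11/6}.
$$
Thus, by Young's inequality, $y:=\|u\|_{H^1}^2$ satisfies
$$
y'+\nu\|u\|_{H^2}^2\le C(\|f\|^2+E^7),
$$
and all solutions are global. By \eqref{E}, we have $E<E_0:=1+\nu^{-2}\|f\|^2$ for $t\ge T$, where $T>0$ is uniform on bounded sets of initial data. Since $y^{3/2}\le\|u\|_{H^{-1}}\|u\|^2_{H^2}$,
\begin{equation}\label{y}
y'+c_1y^{3/2}\le c_2\qquad\text{whenever }E<E_0,
\end{equation}
where $c_1,c_2>0$ depend only on $\nu$, $\alpha$ and $\|f\|$. The function $(c_2/c_1)^{2/3}+4c_1^{-2}(t-T)^{-2}$ is a supersolution of \eqref{y} which is infinite at $t=T$, so it bounds $y$ for $t>T$. Hence we may take $r^2:=1+(c_2/c_1)^{2/3}$. Finally, $\mathcal B$ is compact in $H$, and a continuous semigroup with a compact absorbing set has a global attractor inside that set \cite[Chapter I]{T}.
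\end{proof}

\section{Lipschitz extension and the Perron method: an abstract scheme}\label{s4}

We begin with the theorem of Kirszbraun \cite{Kir} and Valentine \cite{V} and its standard proof (cf.\ \cite[2.10.43]{F}).

\begin{lemma}\label{kirsz}
Let $X$ and $Y$ be separable real Hilbert spaces. A Lipschitz map $F$ from a subset of $X$ to $Y$ extends to all of $X$ with the same Lipschitz constant.
\end{lemma}

\begin{proof}
Let the constant be $1$. It suffices to add one new point $x$ to the domain, since we can then run through a countable dense set and extend by continuity. So we need a point common to all closed balls with centre $F(x')$ and radius $\|x-x'\|$. By weak compactness it is enough to consider finitely many points $x_i$. Put $y_i:=F(x_i)$, and let $y$ minimize $\lambda:=\max_i\|y-y_i\|/\|x-x_i\|$ over the convex hull of the $y_i$. Then $y$ is a convex combination $\sum t_iy_i$ of those $y_i$ for which the maximum is attained, since otherwise a small step towards their convex hull would decrease $\lambda$. Therefore
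\begin{multline*}
2\lambda^2\sum_it_i\|x_i-x\|^2=2\sum_it_i\|y_i-y\|^2=\sum_{i,j}t_it_j\|y_i-y_j\|^2\\
\le\sum_{i,j}t_it_j\|x_i-x_j\|^2\le2\sum_it_i\|x_i-x\|^2 ,
\end{multline*}
and so $\lambda\le1$.
\end{proof}

Given $N\in\mathbb N$, put $\theta:=\nu(N+\frac12)$ and introduce the Green function
$$
G_N(t):=\begin{cases}e^{-\nu At}\mathcal Q_N,&t\ge0,\\-e^{-\nu At}\mathcal P_N,&t<0.\end{cases}
$$
Its jump at $t=0$ is the identity. The operator $e^{\theta t}G_N(t)$ multiplies the $n$th Fourier coefficient by a scalar $\gamma_n(t)$, and
\begin{equation}\label{gamma}
|\gamma_n(t)|\le\exp\Big(-\nu\big||n|^2-N-\tfrac12\big|\,|t|\Big).
\end{equation}

\begin{theorem}\label{abstract}
Let $\|\cdot\|_X$ and $\|\cdot\|_Y$ be Hilbert norms on $H$, both equivalent to $\|\cdot\|$. Let $\mathcal B\subset H$ be bounded, and let $F:\mathcal B\to H$ satisfy
\begin{equation}\label{lip}
\|F(u)-F(v)\|_Y\le\kappa\|u-v\|_X,\qquad u,v\in\mathcal B .
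\end{equation}
Then $F$ has a bounded, globally Lipschitz extension $\mathcal F:H\to H$ with the following property. For every $N$ such that
\begin{equation}\label{gap}
\kappa\int_\R e^{\theta t}\|G_N(t)\|_{Y\to X}\,dt\le\frac12,
\end{equation}
equation \eqref{prep} has an IM over $\mathcal P_NH$, and this IM contains all bounded complete trajectories of \eqref{prep}.
\end{theorem}

\begin{proof}
Extend $F$ by Lemma \ref{kirsz}, and compose the result with the nearest-point projection, in the norm $\|\cdot\|_Y$, onto a closed ball containing $F(\mathcal B)$. This projection is $1$-Lipschitz, so we obtain a bounded extension $\mathcal F$ satisfying \eqref{lip} on all of $H$. The rest is the usual Perron argument (cf.\ \cite{Z}).

For $I=\R$ or $I=\R_-:=(-\infty,0]$, let $L^\infty_\theta(I)$ be the Banach space of measurable functions $z:I\to H$ with
$$
\|z\|_\theta:=\sup_{t\in I}e^{\theta t}\|z(t)\|_X<\infty .
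$$
For $h\in L^\infty_\theta(I)$, the function $(G_N*h)(t):=\int_IG_N(t-s)h(s)\,ds$ is a continuous solution of $\Dt z+\nu Az=h$ and belongs to $L^\infty_\theta(I)$. By \eqref{lip} and \eqref{gap},
\begin{equation}\label{contr}
\|G_N*(\mathcal F(u)-\mathcal F(v))\|_\theta\le\tfrac12\|u-v\|_\theta .
\end{equation}

\emph{The manifold.} Let $\mathcal M$ be the set of values $u(0)$ of those complete trajectories of \eqref{prep} whose restrictions to $\R_-$ belong to $L^\infty_\theta(\R_-)$. This class of trajectories is invariant under time shifts and includes the bounded ones. Hence $\mathcal M$ is invariant and contains all bounded complete trajectories.

The solutions of $\Dt z+\nu Az=0$ in $L^\infty_\theta(\R_-)$ are the functions $e^{-\nu At}p$ with $p\in\mathcal P_NH$. Also, $\mathcal P_N(G_N*h)(0)=0$ when $I=\R_-$. So $u\in L^\infty_\theta(\R_-)$ solves \eqref{prep} with $\mathcal P_Nu(0)=p$ if and only if
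\begin{equation}\label{back}
u=e^{-\nu At}p+G_N*\mathcal F(u)\qquad\text{on }\R_- .
\end{equation}
By \eqref{contr} and the boundedness of $\mathcal F$, the right-hand side is a contraction of $L^\infty_\theta(\R_-)$. Its unique fixed point $u_p$ is Lipschitz in $p$. Thus $\mathcal M$ is the graph of the Lipschitz map $\Phi(p):=\mathcal Q_Nu_p(0)$.

\emph{Tracking.} Given $u_0\in H$, put $p:=\mathcal P_Nu_0$. Let $u(t):=\widetilde S(t)u_0$ for $t\ge0$ and $u(t):=u_p(t)$ for $t<0$. This function solves \eqref{prep} on both half-lines and has the jump $\xi:=\mathcal Q_Nu_0-\Phi(p)$ at $t=0$. By \eqref{contr}, the equation
\begin{equation}\label{track}
z=-G_N(t)\xi+G_N*\big(\mathcal F(u+z)-\mathcal F(u)\big)\qquad\text{on }\R
\end{equation}
has a solution with $\|z\|_\theta\le2\|G_N(\cdot)\xi\|_\theta\le C\|\xi\|$. The jumps of $u$ and $z$ cancel, so $v:=u+z$ is a complete trajectory of \eqref{prep}. Its restriction to $\R_-$ is in $L^\infty_\theta(\R_-)$, and therefore $v_0:=v(0)\in\mathcal M$. We have $\|u(t)-v(t)\|\le Ce^{-\theta t}\|\xi\|$, and
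$$
\|\xi\|=\|\mathcal Q_N(u_0-v_0)+\Phi(\mathcal P_Nv_0)-\Phi(\mathcal P_Nu_0)\|\le C\|u_0-v_0\| .
$$
This is property 3 of Definition \ref{def}.
\end{proof}

\section{Existence of an inertial manifold: the modified Leray-$\alpha$ model}\label{s5}

We return to the non-linearity $F$ of \eqref{eq} and the ball $\mathcal B$ of Proposition \ref{absorb}. It remains to find the two norms. They depend on an integer $k\ge2$, to be fixed at the end. Consider the shells
$$
\mathcal C_N:=\{n\in\Z^3:\big||n|^2-N\big|\le k\}.
$$

\begin{lemma}\label{shells}
There are an infinite set $\mathcal N\subset\mathbb N$ and unit vectors $e_n\in\R^3$, indexed by the points $n$ of $\mathcal C:=\bigcup_{N\in\mathcal N}\mathcal C_N$, such that:

{\rm(a)} $|n|\ge k^3$ and $|e_n\cdot n|\le k^2$ for all $n\in\mathcal C$;

{\rm(b)} if $n,m\in\mathcal C$ and $0<|n-m|\le k$, then $n-m$ is parallel to both $e_n$ and $e_m$.
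\end{lemma}

\begin{proof}
Call $l\in\Z^3$ \emph{resonant} for $n\in\Z^3$ if $0<|l|\le k$ and $|n\cdot l|\le k^2$. Call $N$ \emph{bad} if some point of $\mathcal C_N$ has two non-parallel resonant vectors $l,l'$. Such a point lies on one of the finitely many lines
\begin{equation}\label{lines}
\{x\in\R^3:x\cdot l=b,\ x\cdot l'=b'\},\qquad |l|,|l'|\le k,\quad b,b'\in\Z\cap[-k^2,k^2].
\end{equation}
A line has at most $2\rho+1$ lattice points in a ball of radius $\rho$, and each point lies in at most $2k+1$ shells. Hence, for fixed $k$, only $O(\sqrt K)$ of the integers $N\le K$ are bad.

Let $\mathcal N$ be a sequence of integers $N\ge k^6+k$ which are not bad and which grow so fast that their shells are at distance greater than $k$ from one another. For $n\in\mathcal C$, let $e_n$ be a unit vector parallel to all resonant vectors of $n$; if there are none, take any unit vector orthogonal to $n$. Then (a) holds.

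In (b), the points $n$ and $m$ lie in the same shell. So $l:=n-m$ satisfies
$$
2|n\cdot l|=\big||n|^2-|m|^2+|l|^2\big|\le2k+k^2\le2k^2 .
$$
Thus $l$ is resonant for $n$ and, by symmetry, for $m$.
\end{proof}

Let $R$ be the orthoprojector in $H$ onto the modes $n\in\mathcal C$. We measure the components along the vectors $e_n$ by the seminorm
$$
[z]:=\Big(\sum_{n\in\mathcal C}|e_n\cdot z_n|^2\Big)^{1/2}\le\|Rz\| .
$$
The next lemma expresses the nilpotency. Within $\mathcal C$, and up to small errors, an increment of $F$ is controlled by these components alone and has no such components itself.

\begin{lemma}\label{key}
There is a constant $L$, independent of $k$, with the following property. Let $u,v\in\mathcal B$, and put
$$
z:=u-v,\qquad g:=F(v)-F(u),\qquad d:=\|(1-R)z\|+k^{-1/2}\|z\| .
$$
Then
\begin{equation}\label{three}
\|g\|\le L\|z\|,\qquad\|Rg\|\le L([z]+d),\qquad[g]\le Ld .
\end{equation}
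\end{lemma}

\begin{proof}
Since $g=B(z,\bar u)+B(v,\bar z)$, the first inequality follows from \eqref{B1} and \eqref{B2}. Split $\bar u=\bar u_{\le k}+\bar u_{>k}$ into the modes with $|l|\le k$ and $|l|>k$, and put $w:=B(Rz,\bar u_{\le k})$. Then
$$
g-w=B(Rz,\bar u_{>k})+B((1-R)z,\bar u)+B(v,\bar z).
$$
We estimate the first two terms by \eqref{B2} and the last one by \eqref{B1}, noting that $\|z\|_{H^{-1/2}}\le d$ by Lemma \ref{shells}(a). This gives $\|g-w\|\le Crd$. It is therefore enough to prove the last two inequalities in \eqref{three} with $w$ in place of $g$.

Let $n\in\mathcal C$. By \eqref{Bn},
$$
w_n=i\sum_{0<|l|\le k,\ n-l\in\mathcal C}(z_{n-l}\cdot l)\,P_n\bar u_l ,
$$
and by Lemma \ref{shells}(b) each $l$ in this sum is parallel to $e_{n-l}$ and to $e_n$. The first fact gives $|z_{n-l}\cdot l|=|l||e_{n-l}\cdot z_{n-l}|$. The second gives $e_n\cdot\bar u_l=0$, because $\bar u$ is divergence free. Hence, by Lemma \ref{shells}(a),
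$$
|e_n\cdot P_n\bar u_l|=\frac{|e_n\cdot n|\,|n\cdot\bar u_l|}{|n|^2}\le\frac{|\bar u_l|}k .
$$
Summing over the same $l$, we obtain
$$
|w_n|\le\sum_l|l||\bar u_l|\,|e_{n-l}\cdot z_{n-l}|,\qquad
|e_n\cdot w_n|\le\frac1k\sum_l|l||\bar u_l|\,|z_{n-l}| .
$$
Since $\sum_l|l||\bar u_l|\le Cr$ by \eqref{B2}, Young's convolution inequality yields $\|Rw\|\le Cr[z]$ and $[w]\le Crk^{-1}\|z\|\le Crd$. This proves \eqref{three} with $L=Cr$, where $C$ depends only on $\alpha$.
\end{proof}

We can now prove the main theorem of \cite{K}.

\begin{theorem}\label{main}
Let $\nu,\alpha>0$ and $f\in H$. The modified Leray-$\alpha$ model \eqref{model} on $\mathbb T^3$ has a prepared version which, for infinitely many $N$, possesses a Lipschitz inertial manifold over $\mathcal P_NH$. Each of these manifolds contains the global attractor $\mathcal A$ of \eqref{model}.
\end{theorem}

\begin{proof}
Put $\eb:=k^{-1/4}$ and define two Hilbert norms on $H$, both equivalent to $\|\cdot\|$, by
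\begin{align*}
\|z\|_X^2&:=\|(1-R)z\|^2+\eb^2[z]^2+\eb^4\|Rz\|^2,\\
\|g\|_Y^2&:=k^{-2}\|(1-R)g\|^2+\eb^2[g]^2+\eb^4\|Rg\|^2 .
\end{align*}
In the notation of Lemma \ref{key}, we have $\eb^2\|z\|\le\|z\|_X$, $\eb[z]\le\|z\|_X$ and $d\le2\|z\|_X$. So \eqref{three} gives
$$
\|g\|_Y\le\eb^4\|g\|+\eb[g]+\eb^2\|Rg\|\le L\big(\eb^2+2\eb+(\eb+2\eb^2)\big)\|z\|_X\le6L\eb\|z\|_X .
$$
This is \eqref{lip} with $\kappa=6L\eb$.

Let $N\in\mathcal N$. Since $|n|^2$ is an integer, \eqref{gamma} shows that $|\gamma_n(t)|\le e^{-\nu|t|/2}$ for all $n$, and that $|\gamma_n(t)|\le e^{-\nu k|t|}$ for $n\notin\mathcal C$. Consequently,
$$
\int_\R e^{\theta t}\|G_N(t)\|_{Y\to X}\,dt\le\int_\R\big(ke^{-\nu k|t|}+e^{-\nu|t|/2}\big)\,dt=\frac6\nu .
$$
Now fix $k\ge(72L/\nu)^4$. Then \eqref{gap} holds for all $N\in\mathcal N$, and Theorem \ref{abstract} gives one prepared equation which has an IM over $\mathcal P_NH$ for every $N\in\mathcal N$.

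Each point of $\mathcal A$ lies on a complete trajectory of \eqref{eq} contained in $\mathcal A\subset\mathcal B$. This is also a bounded complete trajectory of the prepared equation, so it lies on each of the manifolds.
\end{proof}

\begin{remark}\label{rem-orig}
A part of each manifold $\mathcal M$ is invariant for the unmodified equation. By \eqref{E} and \eqref{y}, the set $U:=\{u\in H^1:E(u)<E_0,\ \|u\|_{H^1}<r\}\subset\mathcal B$ is absorbing and positively invariant for $S(t)$, and it is open in $H^1$. By \eqref{gamma}, the function $e^{\theta t}\|G_N(t)\|_{H\to H^1}$ is integrable on $\R$ and bounded for $t\ge1$. So \eqref{back} shows that $\Phi$ is Lipschitz with values in $H^1$, and \eqref{track} shows that tracking holds in $H^1$ for $t\ge1$.

It follows that $\mathcal M\cap U$ is a Lipschitz graph over an open subset of $\mathcal P_NH$, contains $\mathcal A$, and is positively invariant under $S(t)$. Moreover, every solution of \eqref{eq} satisfies $\limsup E\le E_0-1$ and $\limsup\|u\|_{H^1}^2\le r^2-1$ as $t\to\infty$, so the trajectory which tracks it eventually enters $U$. Thus, after a finite time, every solution of \eqref{eq} is exponentially tracked by a solution of \eqref{eq} lying on $\mathcal M\cap U$.
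\end{remark}

\begin{remark}\label{rem-count}
Any $N\ge k^6+k$ which is not bad can be taken as the first element of $\mathcal N$. There are at most $Ck^{10}$ lines \eqref{lines}, so at most $Ck^{11}\sqrt K$ of the integers $N\le K$ are bad. Hence, if the prepared equation is allowed to depend on $N$, an IM over $\mathcal P_NH$ exists for a set of $N$ of density one, and for some $N\le Ck^{22}$. For fixed $\nu$ and $\alpha$, the radius $r$, and with it $k$, grows at most polynomially in $\|f\|$. The same is therefore true of the least dimension of an IM. For comparison, the shells with widely separated lattice points constructed in \cite{GI} are only guaranteed to have width of order $\sqrt{\log N}$.
\end{remark}

\begin{remark}
The extension $\mathcal F$ is merely Lipschitz, so we do not recover the additional $C^{1+\eb}$-smoothness of the manifolds proved in \cite{KLSZ}. Also, Lemma \ref{key} relies on the particular form of the term $(u\cdot\nabla)\bar u$ and on incompressibility. We do not claim that the arithmetic of \cite{MS} can be avoided for the other equations treated by spatial averaging.
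\end{remark}

\end{document}
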